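\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dimh}{{\rm Dim}_{_{\rm H}}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\title{\bf A martingale proof of macroscopic multifractality\\
for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Kim, and Xiao (2018) estimated the macroscopic Hausdorff
dimension of the set where the solution of
$\dot u=\frac12u''+\sigma(u)\xi$ exceeds $\e^{\beta t}$, after time is
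stretched by $t\mapsto\e^{t/\vartheta}$. They found that its codimension is
comparable to $\beta^{3/2}\vartheta$. This note gives a short proof of their
theorem, with explicit constants. The point is that averages of the solution
over disjoint intervals are driven by orthogonal martingales. It\^o's formula
and Chebyshev's inequality then produce the tall peaks directly, with no
localization, moment comparison, or lower bound on tail probabilities.
\end{abstract}

\section{Introduction}

\subsection{The main result}

This note concerns the stochastic heat equation
\begin{equation}\label{SHE}
	\dot u(t,x)=\tfrac12u''(t,x)+\sigma(u(t,x))\xi(t,x)
	\qquad[t>0,\ x\in\R],
\end{equation}
driven by a standard space-time white noise $\xi$. The initial function $u_0$
is nonrandom, measurable, and bounded, with $c_0:=\inf u_0>0$. The nonrandom
function $\sigma$ vanishes at $0$ and has a finite Lipschitz constant $L$. We
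impose the \emph{intermittency condition}
\begin{equation}\label{interm}
	\ell:=\inf_{z\ne0}|\sigma(z)/z|>0.
\end{equation}
For $\beta,\vartheta>0$, define the set of tall peaks and the stretching map by
\[
	\mathscr P(\beta):=\left\{(x,t)\in\R\times(\e,\infty):\
	u(t,x)>\e^{\beta t}\right\},
	\qquad S_\vartheta(x,t):=\left(x,\e^{t/\vartheta}\right).
\]
We write $\Dimh$ for the macroscopic Hausdorff dimension of Barlow and Taylor
\cite{BT89,BT92}, which is recalled in \S2. Our goal is a new proof of the
following theorem.

\begin{theorem}[Khoshnevisan, Kim, and Xiao {\cite[Theorem 1.1]{KKX18}}]\label{main}
	Under \eqref{interm}, there are finite constants $A>a>0$ and
	$b,\varepsilon>0$ such that, for each $\beta>b$ and
	$\vartheta\in(0,\varepsilon\beta^{-3/2})$,
	\[
		2-A\beta^{3/2}\vartheta\le
		\Dimh\left[S_\vartheta(\mathscr P(\beta))\right]
		\le2-a\beta^{3/2}\vartheta\qquad\text{a.s.}
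	\]
\end{theorem}

With $M:=\ell^4/960$ and $N:=32L^4$, the proof shows that one may take
\begin{equation}\label{constants}
	a:=(8N)^{-1/2},\qquad A:=9N(2/M)^{3/2},\qquad
	b:=128N,\qquad\varepsilon:=1/A.
\end{equation}

Theorem \ref{main} followed a study of the peaks at a fixed time
\cite{KKX17}, and the proof in \cite{KKX18} is the only one that I know. Its
lower bound starts from two-sided moment estimates, whose lower half comes
from the moment comparison theorem of Joseph, Khoshnevisan, and Mueller
\cite{JKM}. The Paley--Zygmund inequality converts these to tail estimates.
A large-time version of the localization method of Conus, Joseph, and
Khoshnevisan \cite{CJK} then approximates distant values of $u$ by independent
random variables. This yields a small-ball estimate for the spatial maximum,
and a density theorem of Barlow and Taylor concludes the argument. The upper
bound uses a separate formula for the dimension of an epigraph. Later work on
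spatial averages of $u$ obtains decorrelation from the same localization
\cite{KY}, or from Malliavin calculus \cite{CKNP}. None of these tools is
needed here.

\subsection{An outline of the proof of Theorem \ref{main}}

The main task is to show that, at time $t$, an interval of length
$\exp(A\beta^{3/2}t)$ is likely to contain a point where $u>\e^{\beta t}$.
Cut the interval into pieces of length $\delta$, and let $X_j$ be a smooth
average of $u$ over the $j$th piece. By It\^o's formula, diffusion lowers the
growth rate of $X_j^k$ by at most a multiple of $k/\delta^2$, and the noise
raises it by at least a multiple of $k^2/\delta$. Choosing $\delta$ of order
$1/k$ gives the pathwise inequality
\[
	\e^{-Mk^3t}X_j(t)^k\ge c_0^k+Z_j(t),
\]
where $Z_j$ is a mean-zero martingale. The $X_j$ need not be independent, but
the $Z_j$ are \emph{exactly orthogonal}, as they are integrals against the
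noise on disjoint strips. So the average of sufficiently many $Z_j(t)$ is near
zero, and some $X_j(t)$ must be at least of order $\e^{Mk^2t}$. We take $k$ of
order $\sqrt\beta$. A comparison of areas turns this into the lower bound for
the dimension, and the upper bound is a count of unit squares.

Several ingredients are borrowed. Testing a parabolic equation against a
nonnegative function $\varphi$ with $\varphi''\ge-\text{const}\cdot\varphi$ is
Kaplan's eigenfunction method \cite{Kaplan}. It was applied to equations with
space-time white noise by Fern\'andez Bonder and Groisman \cite{FBG}, to prove
blowup. Closest to our use is the work of Khoshnevisan and Kim \cite{KK}, who
project onto Dirichlet eigenfunctions to bound second moments from below on a
bounded interval. Lemma \ref{moments} is due to Foondun and Khoshnevisan
\cite{FK}, and Lemma \ref{sup} is a standard estimate, a version of which
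appears in \cite{KKX18}; we prove both. The ideas of seeking peaks on
horizontal segments and of covering by unit squares come from \cite{KKX18}.
What appears to be new is the use of many disjoint test functions at scale
$1/k$, which replaces both the moment lower bound and the localization.

\subsection{A brief outline of the paper}

Section 2 defines $\Dimh$ and gives two covering inequalities. Section 3
lists the textbook facts that we use, and then proves Theorem \ref{main}. The
central step is Proposition \ref{peaks}.

\section{Macroscopic dimension}

For $n\ge1$, the $n$th \emph{shell} is
$\cS_n:=(-\e^n,\e^n]^2\setminus(-\e^{n-1},\e^{n-1}]^2$. Given $G\subseteq\R^2$
and $\rho>0$, set
\[
	\nu^n_\rho(G):=\inf\sum_i\left(\frac{r_i}{\e^n}\right)^\rho,
\]
where the infimum runs over all finite covers of $G\cap\cS_n$ by squares
$(x_i,x_i+r_i]\times(y_i,y_i+r_i]\subseteq\cS_n$ with $r_i\ge1$. Then
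\[
	\Dimh(G):=\inf\Big\{\rho>0:\ \sum_{n\ge1}\nu^n_\rho(G)<\infty\Big\}.
\]
See \cite{BT92} and \cite[\S2]{KKX18} for equivalent forms of this definition.

Let $H_n(G)$ be the number of squares $(i,i+1]\times(j,j+1]$, with
$i,j\in\Z$, that meet $G\cap\cS_n$. The shell is a union of four rectangles
whose sides exceed $1$, so its intersection with a unit square can be covered
by four unit squares inside the shell. Hence
\begin{equation}\label{count}
	\nu^n_\rho(G)\le4\e^{-n\rho}H_n(G).
\end{equation}
In the other direction we have the following form of the mass distribution
principle. Here $|F|$ denotes the area of a planar set $F$.

\begin{lemma}\label{area}
	Let $G\subseteq\R^2$ be open, $\gamma\in(0,1)$, $n\ge1$, and
	$R=R_n:=\e^n/2$. Define
	\[
		F_n:=\left\{(x,s)\in(0,R]\times(R,2R]:\
		[x,x+R^\gamma]\times\{s\}\text{ meets }G\right\}.
	\]
	Then $\nu^n_\rho(G)\ge|F_n|/(8R^2)$ for all $\rho\in(0,2-\gamma]$.
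\end{lemma}

\begin{proof}
	Cover $G\cap\cS_n$ by squares of sides $r_i\ge1$, and extend each square
	to the left by $R^\gamma$. The segments in the definition of $F_n$ lie in
	$\cS_n$, so the resulting rectangles cover $F_n$. If $r_i\le R$, then
	because $1/R\le r_i/R\le1$, the $i$th rectangle has area
	\[
		r_i(r_i+R^\gamma)
		=R^2\left[\left(\frac{r_i}R\right)^2
		+\frac{r_i}R\left(\frac1R\right)^{1-\gamma}\right]
		\le2R^2\left(\frac{r_i}R\right)^\rho.
	\]
	If $r_i>R$, the same bound holds for the area of its intersection with
	$F_n$, since $|F_n|\le R^2$. Therefore
	$|F_n|\le2R^2\sum_i(r_i/R)^\rho\le8R^2\sum_i(r_i/\e^n)^\rho$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $\|\cdot\|_k$ for the $L^k(\Omega)$ norm. The letter $C$ denotes a
finite constant that may change from line to line. It may depend on
$u_0,\sigma,k,\beta,\vartheta$, but on nothing else.

\subsection{A moment estimate}

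Let $p_t(x):=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$ for $t>0$, and $p_t:=0$ for
$t\le0$. The solution of \eqref{SHE} is the predictable random field that
satisfies, for $t>0$,
\begin{equation}\label{mild}
	u(t,x)=(p_t*u_0)(x)+I(t,x),\qquad
	I(t,x):=\int_{(0,t)\times\R}p_{t-s}(x-y)\sigma(u(s,y))\,\xi(\d s\,\d y).
\end{equation}
Besides It\^o calculus, we use only the following standard facts.

\begin{itemize}
\item[\bf F1.] (Basic properties \cite{Walsh,Dalang,CBMS,Mueller,Shiga}.)
	The field $I$ is continuous on $[0,\infty)\times\R$, and $u\ge0$.
	Also, $\sup_{t\le T}\sup_x\|u(t,x)\|_k<\infty$ for all $T>0$ and $k\ge2$.
	For $\varphi\in C^2_c(\R)$, the stochastic Fubini theorem turns
	\eqref{mild} into the weak form
	\[
		\int_\R u(t)\varphi\,\d y=\int_\R u_0\varphi\,\d y
		+\frac12\int_0^t\!\!\int_\R u(s)\varphi''\,\d y\,\d s
		+\int_{(0,t)\times\R}\sigma(u)\varphi\,\d\xi.
	\]
\item[\bf F2.] (Burkholder--Davis--Gundy inequality
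	\cite[Proposition 4.4]{CBMS}.) If $\Phi$ is predictable and $k\ge2$, then
	$\|\int\Phi\,\d\xi\|_k^2\le4k\iint\|\Phi(s,y)\|_k^2\,\d y\,\d s$.
\item[\bf F3.] (Heat kernel increments \cite[\S3.3]{CBMS}.) For $t,t'\ge0$ and
	$x,x'\in\R$,
	\[
		\int_0^\infty\!\!\int_\R[p_{t-s}(x-y)-p_{t'-s}(x'-y)]^2\,\d y\,\d s
		\le C\left(|t-t'|^{1/2}+|x-x'|\right).
	\]
\item[\bf F4.] (Kolmogorov's theorem \cite[Appendix C]{CBMS}.) Let $k>8$, and
	let $\Phi$ be a continuous random field on a compact rectangle
	$D\subset\R^2$. If $\|\Phi(z)\|_k\le K$ and
	$\|\Phi(z)-\Phi(z')\|_k\le K|z-z'|^{1/4}$ for all $z,z'\in D$, then
	$\|\sup_D|\Phi|\|_k\le cK$, where $c$ depends only on $k$ and the side
	lengths of $D$.
\end{itemize}

\begin{lemma}\label{moments}
	For all $k\ge2$, $t\ge0$, and $x\in\R$,
	\[
		\|u(t,x)\|_k\le2\|u_0\|_\infty\,\e^{Nk^2t}.
	\]
\end{lemma}

\begin{proof}
	Fix $T>0$, and let $K:=\sup_{t\le T}\sup_x\e^{-Nk^2t}\|u(t,x)\|_k$, which
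	is finite by F1. Since $|\sigma(z)|\le L|z|$ and
	$\int p_s^2=(4\pi s)^{-1/2}$, F2 shows that for $t\le T$,
	\[
		\e^{-2Nk^2t}\|I(t,x)\|_k^2
		\le4kL^2K^2\int_0^\infty\frac{\e^{-2Nk^2s}}{\sqrt{4\pi s}}\,\d s
		=\frac{2L^2K^2}{\sqrt{2N}}=\frac{K^2}4.
	\]
	Thus \eqref{mild} gives $K\le\|u_0\|_\infty+K/2$.
\end{proof}

\subsection{Peaks in long intervals}

The next estimate is the heart of the proof.

\begin{proposition}\label{peaks}
	For all real $k\ge2$, $t>0$, $h>0$, and $x\in\R$,
	\[
		\P\left\{\max_{y\in[x,x+h]}u(t,y)\le\frac{c_0}2\,\e^{Mk^2t}\right\}
		\le\frac Ch\,\e^{8Nk^3t}.
	\]
\end{proposition}

\begin{proof}
	Set $\delta:=120/(k\ell^2)$. We may assume that $h\ge\delta$, as otherwise
	the bound holds with $C=\delta$. Then
	$m:=\lfloor h/\delta\rfloor\ge h/(2\delta)$. The function
	\[
		\varphi(y):=\frac{3\pi}{4\delta}\sin^3\left(\frac{\pi y}\delta\right)
		\mathbf 1_{[0,\delta]}(y)
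	\]
	is a probability density of class $C^2$. Since
	$(\sin^3)''=6\sin\cos^2-3\sin^3$ and $3\pi^2/2<15$, it satisfies
	$\frac12\varphi''\ge-15\delta^{-2}\varphi$. For $1\le j\le m$, put
	\[
		\varphi_j(y):=\varphi(y-x-(j-1)\delta),\qquad
		X_j(s):=\int_\R u(s,y)\varphi_j(y)\,\d y.
	\]
	The $\varphi_j$ are supported in $[x,x+h]$, and $\varphi_i\varphi_j\equiv0$
	when $i\neq j$. Moreover, $X_j\ge0$ and $X_j(0)\ge c_0$.

	By F1, $\d X_j=g_j\,\d s+\d W_j$, where
	$W_j(s):=\int_{(0,s)\times\R}\sigma(u)\varphi_j\,\d\xi$ is a continuous
	martingale with $\d\langle W_j\rangle=q_j\,\d s$, and
	\[
		g_j:=\frac12\int_\R u\varphi_j''\,\d y\ge-\frac{15}{\delta^2}X_j,
		\qquad
		q_j:=\int_\R\sigma(u)^2\varphi_j^2\,\d y\ge\frac{\ell^2}\delta X_j^2.
	\]
	The first inequality uses $u\ge0$. The second uses \eqref{interm} and the
	Cauchy--Schwarz inequality on the support of $\varphi_j$. By It\^o's
	formula and the bound $k-1\ge k/2$, the drift of $X_j^k$ is
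	\[
		kX_j^{k-1}g_j+\frac{k(k-1)}2X_j^{k-2}q_j
		\ge\left(\frac{k^2\ell^2}{4\delta}-\frac{15k}{\delta^2}\right)X_j^k
		=Mk^3X_j^k.
	\]
	Consequently,
	\begin{equation}\label{key}
		\e^{-Mk^3t}X_j(t)^k\ge c_0^k+Z_j(t),\quad\text{where}\quad
		Z_j(t):=k\int_0^t\e^{-Mk^3s}X_j(s)^{k-1}\,\d W_j(s).
	\end{equation}

	Minkowski's inequality gives $\|X_j(s)\|_{2k}\le\sup_y\|u(s,y)\|_{2k}$. So
	H\"older's inequality and Lemma \ref{moments}, with $2k$ in place of $k$,
	imply that
	\[
		\E\left[Z_j(t)^2\right]\le k^2L^2\int_0^t\!\!\int_\R
		\E\left[X_j(s)^{2k-2}u(s,y)^2\right]\varphi_j(y)^2\,\d y\,\d s
		\le C\e^{8Nk^3t}.
	\]
	In particular, the $Z_j$ are square-integrable martingales. If $i\ne j$,
	then
	\[
		\langle W_i,W_j\rangle_t
		=\int_0^t\!\!\int_\R\sigma(u)^2\varphi_i\varphi_j\,\d y\,\d s=0,
	\]
	and hence $\E[Z_i(t)Z_j(t)]=0$.

	On the event in the proposition, $X_j(t)\le\frac12c_0\e^{Mk^2t}$ for every
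	$j$. Then \eqref{key} forces $Z_j(t)\le-c_0^k/2$ for every $j$. By
	Chebyshev's inequality, the probability of that event is at most
	\[
		\P\Bigg\{\sum_{j=1}^mZ_j(t)\le-\frac{mc_0^k}2\Bigg\}
		\le\frac4{m^2c_0^{2k}}\sum_{j=1}^m\E\left[Z_j(t)^2\right]
		\le\frac Cm\,\e^{8Nk^3t}.
	\]
	Since $m\ge h/(2\delta)$, we are done.
\end{proof}

\subsection{A lower bound}

From now on, $a$ and $A$ are given by \eqref{constants}, and
\[
	G:=S_\vartheta(\mathscr P(\beta))
	=\left\{(x,s):\ s>\e^{\e/\vartheta},\
	u(\vartheta\log s,x)>s^{\vartheta\beta}\right\}.
\]
This set is open, because $u$ is continuous for $t>0$.

\begin{theorem}\label{LB}
	If $\beta\ge2M$ and $\gamma:=A\beta^{3/2}\vartheta<1$, then
	$\Dimh(G)\ge2-\gamma$ a.s.
\end{theorem}

\begin{proof}
	Take $k:=\sqrt{2\beta/M}\ge2$, so that $Mk^2=2\beta$ and
	$\gamma=9Nk^3\vartheta$. Let $R=R_n$ and $F_n$ be as in Lemma \ref{area}.
	Fix $(x,s)\in(0,R]\times(R,2R]$, and put $t:=\vartheta\log s$. Once $n$
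	exceeds a nonrandom threshold, $t>\e$ and
	$\e^{\beta t}\le\frac12c_0\e^{Mk^2t}$ for all such $s$. Proposition
	\ref{peaks}, with $h=R^\gamma$, then gives
	\[
		\P\{(x,s)\notin F_n\}
		=\P\left\{\max_{y\in[x,x+R^\gamma]}u(t,y)\le\e^{\beta t}\right\}
		\le CR^{-\gamma}s^{8\gamma/9}\le CR^{-\gamma/9}.
	\]
	Integrating over $(x,s)$ and summing over $n$, we find that
	$\E\sum_n(1-|F_n|/R_n^2)<\infty$. Hence $|F_n|/R_n^2\to1$ a.s. On this
	event, Lemma \ref{area} shows that $\sum_n\nu^n_\rho(G)=\infty$ for all
	$\rho\in(0,2-\gamma]$.
\end{proof}

\subsection{An upper bound}

To count the unit squares that meet $G$, we need a local maximal form of
Lemma \ref{moments}.

\begin{lemma}\label{sup}
	Let $k>8$, $T\ge0$, $y\in\R$, and $D:=[T,T+\vartheta]\times[y,y+1]$. Then
	\[
		\E\Big[\sup_Du^k\Big]\le C\e^{Nk^3T}.
	\]
\end{lemma}

\begin{proof}
	By Lemma \ref{moments}, $\|I(t,x)\|_k$ and $\|\sigma(u(t,x))\|_k$ are at
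	most $C\e^{Nk^2T}$ whenever $t\le T+\vartheta$. So F2 and F3 give
	$\|I(z)-I(z')\|_k\le C\e^{Nk^2T}|z-z'|^{1/4}$ for $z,z'\in D$. Apply F4 to
	$I$, and use $0\le u\le\|u_0\|_\infty+|I|$.
\end{proof}

\begin{theorem}\label{UB}
	If $\beta>128N$ and $\kappa:=a\beta^{3/2}\vartheta<1$, then
	$\Dimh(G)\le2-\kappa$ a.s.
\end{theorem}

\begin{proof}
	Take $k:=\sqrt{\beta/(2N)}>8$, so that $(\beta k-Nk^3)\vartheta=\kappa$.
	If $G$ meets $(i,i+1]\times(j,j+1]$, where $i,j\in\Z$, then $j\ge1$, and
	$u$ exceeds $\e^{\beta T}$ somewhere in $[T,T+\vartheta]\times[i,i+1]$,
	where $T:=\vartheta\log j$. By Lemma \ref{sup} and Markov's inequality,
	this has probability at most $C\e^{(Nk^3-\beta k)T}=Cj^{-\kappa}$. Since
	$\kappa<1$,
	\[
		\E[H_n(G)]\le C\e^n\sum_{1\le j\le\e^n}j^{-\kappa}
		\le C\e^{n(2-\kappa)}.
	\]
	For each $\rho>2-\kappa$, it follows that
	$\sum_n\e^{-n\rho}H_n(G)<\infty$ a.s., and so
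	$\sum_n\nu^n_\rho(G)<\infty$ a.s.\ by \eqref{count}. Let $\rho$ decrease
	to $2-\kappa$ along a sequence.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
	Use the constants in \eqref{constants}. Since $\ell\le L$, we have $M<N$,
	and therefore $A>a$ and $b>2M$. If $\beta>b$ and
	$0<\vartheta<\varepsilon\beta^{-3/2}$, then
	$a\beta^{3/2}\vartheta<A\beta^{3/2}\vartheta<1$. Thus Theorems \ref{LB}
	and \ref{UB} both apply, and they are the two asserted inequalities.
\end{proof}

\end{document}
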